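\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\samp}{\operatorname{samp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{The complexity of iterated nested expectations\\ is exponential in the square root\\ of the number of nestings}
\author{Claude}
\date{Autonomous unpublished manuscript}
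\maketitle

\begin{abstract}
Iterated nested expectations arise whenever conditional expectations alternate with nonlinear maps, as in discretized backward stochastic differential equations and in multistage decision problems. They can be computed in polynomial time if all nonlinearities are close to the identity. Without such an assumption, the cost of standard nested and multilevel Monte Carlo methods grows exponentially in the number $K$ of nestings. We determine the true dependence on $K$ for vector-valued nested expectations whose nonlinearities are $1$-Lipschitz in the Euclidean norm. For root mean square errors $\varepsilon\in[e^{-K},10^{-3}]$ the optimal dimension-independent cost is $\exp(\Theta(\sqrt{K\ln(1/\varepsilon)}))$. The upper bound is attained by a new explicit multilevel scheme which needs no smoothness, convexity, or monotonicity. The lower bound holds for all adaptive randomized algorithms, and already for a number of components polynomial in $K$ and $1/\varepsilon$. With more components it holds even if the nonlinearities are known and only samples are counted. Thus exponential cost can be avoided for the whole class, while polynomial cost is impossible even at fixed accuracy.
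\end{abstract}

\tableofcontents

\section{Introduction}

Many quantities in applied probability are obtained by alternately applying a nonlinear map and taking a conditional expectation. Examples are time discretizations of backward stochastic differential equations \cite{BT}, prices of Bermudan options \cite{BG}, portfolio risk measures \cite{GJ}, and the objectives of multistage conditional compositional optimization \cite{SHK}. The quantity passed from one stage to the next is often a vector, and the number $K$ of nestings is often large. If the state space is high-dimensional, one has to rely on simulation, and plain nested Monte Carlo simulation multiplies the number of samples at every nesting.

Beck, Jentzen, and Kruse \cite{BJK} asked whether iterated nested expectations can be computed in time polynomial in $K$, in the dimension, and in the reciprocal of the accuracy $\varepsilon$. Building on multilevel Picard approximations \cite{EHJK,HJKNW}, they gave a positive answer for real-valued problems in a perturbative regime. If $f_k$ is the $k$-th nonlinearity and $L_k$ is a Lipschitz constant of $a\mapsto f_k(x,a)-a$, their result requires $\sum_kL_k$ to stay bounded. Their cost bound is at least exponential in this sum. For general $1$-Lipschitz nonlinearities the sum is of order $K$, although such a recursion never amplifies an error.

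A second line of work treats general nonlinearities for fixed $K$. Rainforth et al.\ \cite{Rain} analyze plain nested simulation, which uses $O(\varepsilon^{-2K})$ samples. Multilevel Monte Carlo methods \cite{Hei,Gil,RG} remove $K$ from the exponent of $\varepsilon$; see Syed and Wang \cite{SW} and Sun, Wang, and Blanchet \cite{SWB}. For vector-valued Lipschitz nonlinearities, \c{S}en, Hu, and Kuhn \cite{SHK} obtain the bound $O(\varepsilon^{-2}\ln(1/\varepsilon)^{2K-2})$. All these bounds are at least exponential in $K$. For the special case of optimal stopping, Chen and Goldberg \cite{CG} achieve the cost $\exp(O(\varepsilon^{-2}))K^{O(1/\varepsilon)}$. To the best of our knowledge, the published literature leaves every behaviour between polynomial and exponential growth in $K$ open for the general Lipschitz problem.

We show that the optimal growth is neither polynomial nor exponential, and we determine it up to a constant factor in the exponent. Our main result is Theorem~\ref{thm:main} in Subsection~\ref{sub:main}. The following special case conveys its content.

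\begin{theorem}\label{thm:intro}
Let $d,m,K\in\N$. Consider all problems which consist of a point $\xi\in\R^d$, Markov kernels $P_0,\dots,P_{K-1}$ on $\R^d$, and measurable functions $g\colon\R^d\to\R^m$ and $f_0,\dots,f_{K-1}\colon\R^d\times\R^m\to\R^m$ which satisfy, in the Euclidean norm,
\begin{equation}\label{eq:class}
\|g(x)\|\le1,\qquad f_k(x,0)=0,\qquad \|f_k(x,a)-f_k(x,a')\|\le\|a-a'\|
\end{equation}
for all $k,x,a,a'$. Define
\begin{equation}\label{eq:rec}
v_0=g,\qquad v_k(x)=\int f_{k-1}\big(y,v_{k-1}(y)\big)\,P_{k-1}(x,dy),\qquad 1\le k\le K.
\end{equation}
Let $\mathfrak C(d,m,K,\varepsilon)$ be the least worst-case expected number of samples from the kernels and evaluations of $g,f_0,\dots,f_{K-1}$ with which a randomized algorithm can approximate $v_K(\xi)$ with root mean square error at most $\varepsilon$ for all these problems (cf.\ Definition~\ref{def:model}). Then there is an absolute constant $C$ such that
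\begin{enumerate}[(i)]
\item for all $\varepsilon\in(0,1/e]$ we have $\mathfrak C(d,m,K,\varepsilon)\le\varepsilon^{-2}\exp\big(C\sqrt{K\ln(1/\varepsilon)}\big)$, and
\item if $K\ge100$, $\varepsilon\in[e^{-K},10^{-3}]$, and $m\ge K^7\varepsilon^{-2}$, then
\[
\tfrac16\exp\Big(\tfrac1{15}\sqrt{K\ln(1/\varepsilon)}\Big)\le\mathfrak C(d,m,K,\varepsilon)\le\exp\Big(C\sqrt{K\ln(1/\varepsilon)}\Big).
\]
\end{enumerate}
\end{theorem}

Here $d$ is the dimension of the state and $m$ is the number of components of the solution. At the fixed accuracy $10^{-3}$, the theorem says that the cost of $K$ nestings is $\exp(\Theta(\sqrt K))$. In particular, for systems the question of \cite{BJK} has a negative answer: no algorithm has cost polynomial in $K$, $d$, $m$, and $1/\varepsilon$. The upper bound holds for every $m$, including $m=1$. It also bounds the number of vector operations of an explicit scheme.

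Theorem~\ref{thm:main} is stronger in two respects. It replaces the first two conditions in \eqref{eq:class} by the second moment condition used in \cite{BJK}. It also shows that the lower bound persists if $f_k$ and $g$ are known and only samples are counted, which is the cost measure of \cite{SHK,SWB}. The Lipschitz constant $1$ is a normalization (see Remark~\ref{rem:lip}). As an application we show that for stochastic fixed point equations with contraction constant $\beta$ the optimal exponent of $1/\varepsilon$ is of order $(1-\beta)^{-1/2}$.

Our lower bounds use many components: polynomially many in Theorem~\ref{thm:intro}, and doubly exponentially many in $K\ln K$ if only samples are counted. We do not claim that the upper bound is optimal for a fixed $m$, and we have not optimized any constants.

The upper bound rests on the following idea. A call of our scheme returns approximations at all levels $1,\dots,n$ of accuracy. It makes one recursive call at level $n$. Further calls are made only at lower levels, at rates proportional to a small parameter $\gamma$. One nesting therefore multiplies the cost by $1+O(\gamma)$. The levels are combined by a linear filter, chosen so that one nesting multiplies an exponentially weighted mean square error by only $1+O(\gamma^2)$. This gives the mean square error $e^{-\gamma n+2\gamma^2K}$ at the cost $e^{O(n+\gamma K)}$, and it remains to balance $\gamma$ and $n$. Level differences, recursion over all lower levels, and random sample sizes come from \cite{Hei,Gil,EHJK,RG}. The use of an exponential weight whose effect is of second order resembles Davies' method for heat kernel bounds \cite{Dav}.

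For the lower bound, the solution is a sum of hidden orthogonal components, ordered by the cost of finding them. Moving up two places in this order doubles the cost. Each expectation averages the amplitudes of neighbouring components, and each nonlinearity restores the order. The amplitudes thus solve a discrete heat equation, and after $K$ steps a part of size $\varepsilon$ has moved up by the order of $\sqrt{K\ln(1/\varepsilon)}$ places. We hide the components by two known devices. One is the use of random directions in oracle lower bounds for optimization \cite{NY,WS,CDHS}. The other is Shamir's secret sharing \cite{Sha}, composed along a tree as in \cite{BL}.

Section~\ref{sec:scheme} introduces the scheme, and Section~\ref{sec:error} bounds its error. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:complexity} bounds the cost of the scheme, derives the main result, and treats fixed point equations.

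\section{Filtered multilevel (FML) approximations for iterated nested expectations}\label{sec:scheme}

Subsection~\ref{sub:scheme} describes the problem (Setting~\ref{set:problem}) and the approximation scheme (Setting~\ref{set:scheme}). Subsection~\ref{sub:basic} shows that both are well defined and records the distributional property on which the error analysis relies. Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product, $[i]=\{1,\dots,i\}$, and $[0]=\emptyset$.

\subsection{FML approximation schemes for nested expectations}\label{sub:scheme}

\begin{setting}\label{set:problem}
Let $d,m,K\in\N$ and $\xi\in\R^d$. Let $P_0,\dots,P_{K-1}$ be Markov kernels on $\R^d$. Let $g\colon\R^d\to\R^m$ and $f_0,\dots,f_{K-1}\colon\R^d\times\R^m\to\R^m$ be measurable, and assume that every $f_k(x,\cdot)$ is $1$-Lipschitz. Let $X^{k,x}_k,X^{k,x}_{k-1},\dots,X^{k,x}_0$ be a Markov chain which starts at $X^{k,x}_k=x$ and moves from index $l+1$ to index $l$ according to $P_l$. Assume for all $0\le k\le K$ and $x\in\R^d$ that
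\[
\kappa_k(x):=\big(\E\|g(X^{k,x}_0)\|^2\big)^{1/2}+\sum_{l=0}^{k-1}\big(\E\|f_l(X^{k,x}_l,0)\|^2\big)^{1/2}<\infty,
\]
and let $v_0,\dots,v_K$ be given by \eqref{eq:rec} (cf.\ Lemma~\ref{lem:apriori}).
\end{setting}

\begin{remark}\label{rem:lip}
Suppose that $f_k(x,\cdot)$ has an arbitrary Lipschitz constant $\lambda_k>0$, and put $\Lambda_k=\prod_{i=k}^{K-1}\lambda_i$. The functions $\Lambda_kv_k$ solve \eqref{eq:rec} with the initial condition $\Lambda_0g$ and the $1$-Lipschitz nonlinearities $\Lambda_{k+1}f_k(x,a/\Lambda_k)$. This leaves $v_K$ unchanged and multiplies $\kappa_K$ by at most $\max_k\Lambda_k$.
\end{remark}

\begin{setting}\label{set:scheme}
Assume Setting~\ref{set:problem}, let $\gamma\in(0,\frac12]$ and $\rho=1-\gamma$, and put
\[
c_\ell=1-\rho^{\ell+1},\qquad \mu_\ell=12\gamma(\ell+1)^4\rho^{-\ell},\qquad \ell\in\N.
\]
For a sequence $u$ write $\Delta u_j=u_j-u_{j-1}$. For $n\in\N$ and $x\in\R^d$ define randomized procedures $\mathsf V(k,n,x)$, $0\le k\le K$, and $\mathsf Y(k,n,x)$, $1\le k\le K$, as follows. Each returns a sequence in $\R^m$ indexed by the integers $j\le n$, whose entries are $0$ for $j\le0$. All draws and calls use fresh independent randomness.
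\begin{enumerate}[(i)]
\item $\mathsf V(0,n,x)$ returns $V_j=g(x)$, $j\in[n]$.
\item $\mathsf Y(k,n,x)$ draws $X$ from $P_{k-1}(x,\cdot)$, calls $V'=\mathsf V(k-1,n,X)$, and returns $Y_j=f_{k-1}(X,V'_j)$, $j\in[n]$.
\item For $k\ge1$, $\mathsf V(k,n,x)$ first calls $Y=\mathsf Y(k,n,x)$. For all $1\le\ell<j\le n$ it draws a Poisson variable $N_{j,\ell}$ with mean $\mu_\ell$ and calls $Y^{j,\ell,i}=\mathsf Y(k,j-\ell,x)$ for $i\in[N_{j,\ell}]$. It returns
\begin{equation}\label{eq:scheme}
V_j=\rho Y_j+\gamma Y_{j-1}+\sum_{\ell=1}^{j-1}\frac{c_\ell}{\mu_\ell}\sum_{i=1}^{N_{j,\ell}}\big(\Delta Y^{j,\ell,i}_{j-\ell}-\Delta Y_{j-\ell}\big),\qquad j\in[n].
\end{equation}
\end{enumerate}
The FML approximation of $v_K(\xi)$ is
\[
U_{\gamma,n}=\gamma\sum_{j=1}^n\rho^{n-j}V_j,\qquad\text{where } V=\mathsf V(K,n,\xi).
\]
\end{setting}

\subsection{Integrability and distribution properties}\label{sub:basic}

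\begin{lemma}\label{lem:apriori}
In Setting~\ref{set:problem} we have for all $k\in[K]$ and $x\in\R^d$ that
\begin{equation}\label{eq:kappa}
\Big(\int\big(\kappa_{k-1}(y)+\|f_{k-1}(y,0)\|\big)^2P_{k-1}(x,dy)\Big)^{1/2}\le\kappa_k(x).
\end{equation}
Moreover, \eqref{eq:rec} defines measurable functions with $\|v_k\|\le\kappa_k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Minkowski's inequality and the Markov property give \eqref{eq:kappa}. The second claim follows by induction from \eqref{eq:kappa} and $\|f_{k-1}(y,a)\|\le\|a\|+\|f_{k-1}(y,0)\|$.
\end{proof}

\begin{lemma}\label{lem:consistent}
In Setting~\ref{set:scheme} all procedures terminate almost surely, and the laws of their outputs depend measurably on $x$. For $n'\le n$, the entries with index at most $n'$ of $\mathsf V(k,n,x)$ have the joint law of $\mathsf V(k,n',x)$. The same is true for $\mathsf Y$.
\end{lemma}

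\begin{proof}[Proof of Lemma~\ref{lem:consistent}]
We use induction on $k$. All claims are clear for $\mathsf V(0,\cdot,\cdot)$. Each procedure makes finitely many calls and composes Markov kernels with measurable maps, which gives termination and measurability. The last claim passes from $\mathsf V(k-1,\cdot,\cdot)$ to $\mathsf Y(k,\cdot,\cdot)$ because $Y_j$ depends only on $X$ and $V'_j$. It passes from $\mathsf Y(k,\cdot,\cdot)$ to $\mathsf V(k,\cdot,\cdot)$ because \eqref{eq:scheme} involves only $Y_1,\dots,Y_j$ and auxiliary variables whose laws do not depend on $n$.
\end{proof}

\section{Error analysis for FML approximations for iterated nested expectations}\label{sec:error}

The goal of this section is the error bound in Proposition~\ref{prop:error}. We measure the errors at all levels together in one weighted norm. The nonlinearities act on each level separately and therefore behave well in this norm. The main step is Lemma~\ref{lem:step}, which controls the linear operation \eqref{eq:scheme} by means of the energy identity in Lemma~\ref{lem:filter}.

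\subsection{A weighted energy identity}

Assume Setting~\ref{set:scheme} and fix $n\in\N$. For sequences $u=(u_j)_{j\le n}$ in $\R^m$ which are constant on $\{j\le0\}$ put
\[
\tn{u}^2=\gamma\sum_{j=-\infty}^n\rho^{-j}\|u_j\|^2 .
\]
We identify a vector with the corresponding constant sequence. Note that $\gamma\sum_{j\le0}\rho^{-j}=1$. A shift of the summation index gives, for $\ell\in\N$,
\begin{equation}\label{eq:shift}
\tn{(u_{j-\ell})_{j\le n}}^2\le\rho^{-\ell}\tn u^2,\qquad \tn{\Delta u}^2\le2(1+\rho^{-1})\tn u^2\le6\tn u^2 .
\end{equation}

\begin{lemma}\label{lem:filter}
Let $u$ be constant on $\{j\le0\}$ and let $B_j=\sum_{\ell\ge0}\rho^\ell\Delta u_{j-\ell}$ for $j\le n$. Then $\rho\tn B^2\le\tn u^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Put $s_j=u_j-\rho B_j$. Since $B_j=\rho B_{j-1}+u_j-u_{j-1}$, we have $B_j=u_j-s_{j-1}$ and $s_j=\gamma u_j+\rho s_{j-1}$. As $\gamma+\rho=1$, this implies
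\[
\|s_j\|^2=\gamma\|u_j\|^2+\rho\|s_{j-1}\|^2-\gamma\rho\|B_j\|^2 .
\]
Multiply by $\rho^{-j}$ and sum over $j\le n$. The terms containing $s$ telescope, and $\rho^{-j}\|s_j\|^2\to0$ as $j\to-\infty$ because $s_j=u_0$ for $j\le0$. Hence $\tn u^2-\rho\tn B^2=\rho^{-n}\|s_n\|^2\ge0$.
\end{proof}

\subsection{Bias and variance estimates for a single nesting}

\begin{lemma}\label{lem:step}
Let $Z,Y_1,\dots,Y_n$ be square integrable random vectors in $\R^m$, and let $Y_j=0$ for $j\le0$. For $1\le\ell<j\le n$ and $i\in\N$ let $N_{j,\ell}$ be Poisson with mean $\mu_\ell$, and let $\Delta Y^{j,\ell,i}_{j-\ell}$ have the law of $\Delta Y_{j-\ell}$. Assume that these variables are independent of each other and of $(Y,Z)$. Let $V$ be given by \eqref{eq:scheme}, with $V_j=0$ for $j\le0$. Then
\[
\E\tn{V-\E Z}^2\le\Big(1+\frac{\gamma^2}{\rho}\Big)\E\tn{Y-Z}^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
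Put $e_j=\E[Y_j-Z]$ and $u_j=Y_j-Z-e_j$. Both sequences are constant on $\{j\le0\}$, and
\begin{equation}\label{eq:split}
\E\tn{Y-Z}^2=\tn e^2+\E\tn u^2,\qquad \Delta u_j=\Delta Y_j-\E\Delta Y_j .
\end{equation}
Let $\bar V=\E[V\mid Y,Z]$. Since $\Delta u_j=0$ for $j\le0$, we have for all $j\le n$ that
\begin{equation}\label{eq:condmean}
\bar V_j=\rho Y_j+\gamma Y_{j-1}-\sum_{\ell\ge1}c_\ell\,\Delta u_{j-\ell}.
\end{equation}
By orthogonality,
\begin{equation}\label{eq:three}
\E\tn{V-\E Z}^2=\tn{\E V-\E Z}^2+\E\tn{\bar V-\E V}^2+\E\tn{V-\bar V}^2 .
\end{equation}
We bound the three terms in turn.

First, \eqref{eq:condmean} gives $\E V_j-\E Z=\rho e_j+\gamma e_{j-1}$. Convexity and \eqref{eq:shift} yield
\begin{equation}\label{eq:t1}
\tn{\E V-\E Z}^2\le\Big(\rho+\frac\gamma\rho\Big)\tn e^2=\Big(1+\frac{\gamma^2}\rho\Big)\tn e^2 .
\end{equation}

Second, we have $Y_j-\E Y_j=\sum_{\ell\ge0}\Delta u_{j-\ell}$. Inserting this into \eqref{eq:condmean} gives
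\[
\bar V_j-\E V_j=\rho\,\Delta u_j+\sum_{\ell\ge1}(1-c_\ell)\Delta u_{j-\ell}=\rho\sum_{\ell\ge0}\rho^\ell\Delta u_{j-\ell}.
\]
Lemma~\ref{lem:filter} therefore shows that
\begin{equation}\label{eq:t2}
\E\tn{\bar V-\E V}^2\le\rho\,\E\tn u^2 .
\end{equation}

Third, conditionally on $(Y,Z)$, the inner sums in \eqref{eq:scheme} are independent compound Poisson sums. A compound Poisson sum $S$ with intensity $\mu$ and summands distributed as $\zeta$ satisfies $\E\|S-\E S\|^2=\mu\E\|\zeta\|^2$. Moreover, $\E\|\Delta Y^{j,\ell,i}_{j-\ell}-\Delta Y_{j-\ell}\|^2=2\E\|\Delta u_{j-\ell}\|^2$. Thus
\[
\E\|V_j-\bar V_j\|^2=\sum_{\ell\ge1}\frac{2c_\ell^2}{\mu_\ell}\,\E\|\Delta u_{j-\ell}\|^2 .
\]
Using \eqref{eq:shift} and $c_\ell\le(\ell+1)\gamma$, we obtain
\begin{equation}\label{eq:t3}
\E\tn{V-\bar V}^2\le\sum_{\ell\ge1}\frac{12c_\ell^2\rho^{-\ell}}{\mu_\ell}\,\E\tn u^2\le\sum_{\ell\ge1}\frac{\gamma}{(\ell+1)^2}\,\E\tn u^2\le\gamma\,\E\tn u^2 .
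\end{equation}
The bounds \eqref{eq:t2} and \eqref{eq:t3} add up to $\E\tn u^2$. Together with \eqref{eq:split}, \eqref{eq:three}, and \eqref{eq:t1} this proves the lemma.
\end{proof}

\subsection{Full error analysis for FML approximations}

\begin{prop}\label{prop:error}
In Setting~\ref{set:scheme} we have for all $n\in\N$ that
\[
\E\|U_{\gamma,n}-v_K(\xi)\|^2\le\rho^ne^{2\gamma^2K}\kappa_K(\xi)^2 .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
Put $\mathcal E_k(x)=(\E\tn{\mathsf V(k,n,x)-v_k(x)}^2)^{1/2}$. We show by induction on $k$ that
\begin{equation}\label{eq:ind}
\mathcal E_k(x)\le e^{\gamma^2k}\kappa_k(x)\qquad\text{for all }x\in\R^d.
\end{equation}
For $k=0$ only the indices $j\le0$ contribute, and $\mathcal E_0(x)=\|g(x)\|=\kappa_0(x)$.

Let $k\ge1$, let $X,V',Y$ belong to the first call $\mathsf Y(k,n,x)$ made by $\mathsf V(k,n,x)$, and put $Z=f_{k-1}(X,v_{k-1}(X))$. Then $\E Z=v_k(x)$. For $j\in[n]$ we have $\|Y_j-Z\|\le\|V'_j-v_{k-1}(X)\|$. For $j\le0$ we have $Y_j=V'_j=0$, and hence $\|Y_j-Z\|\le\|V'_j-v_{k-1}(X)\|+\|f_{k-1}(X,0)\|$. The triangle inequality gives
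\[
\tn{Y-Z}\le\tn{V'-v_{k-1}(X)}+\|f_{k-1}(X,0)\| .
\]
We condition on $X$ and use Minkowski's inequality, the induction hypothesis, and \eqref{eq:kappa}. This yields $(\E\tn{Y-Z}^2)^{1/2}\le e^{\gamma^2(k-1)}\kappa_k(x)$. In particular, $Z$ and all $Y_j$ are square integrable. By Lemma~\ref{lem:consistent} we may apply Lemma~\ref{lem:step}. Since $1+\gamma^2/\rho\le e^{2\gamma^2}$, this proves \eqref{eq:ind}.

Finally, the weights $\gamma\rho^{n-j}$, $j\le n$, sum to one, and $V_j=0$ for $j\le0$. Jensen's inequality thus gives $\E\|U_{\gamma,n}-v_K(\xi)\|^2\le\rho^n\mathcal E_K(\xi)^2$.
\end{proof}

\section{Lower bounds for iterated nested expectations}\label{sec:lower}

We prove two lower bounds. Proposition~\ref{prop:eval} counts function evaluations and uses polynomially many components. Proposition~\ref{prop:samples} counts only samples. Both rest on the amplitude estimate in Lemma~\ref{lem:amp} and the counting estimate in Lemma~\ref{lem:count}.

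\subsection{Randomized algorithms and their cost}

\begin{definition}\label{def:model}
Fix $d,m,K\in\N$. A \emph{problem} is a tuple $(\xi,(P_k),(f_k),g)$ as in Setting~\ref{set:problem} with $\kappa_K(\xi)\le1$. An \emph{oracle call} returns an independent sample from some $P_k(x,\cdot)$, a value $g(x)$, or a value $f_k(x,a)$. The arguments $k,x,a$ are arbitrary. An \emph{algorithm} receives $\xi$ and a random seed. It chooses each oracle call, the moment to stop, and its output as measurable functions of these and of the earlier answers. Its \emph{cost} on a problem is the expected number of calls, and its \emph{error} is the root mean square distance of its output from $v_K(\xi)$.

Let $\comp(d,m,K,\varepsilon)$ be the infimum of the worst-case cost over all algorithms with error at most $\varepsilon$ on every problem. Let $\samp(d,m,K,\varepsilon)$ be the corresponding quantity when the algorithm may depend on $(f_k)$ and $g$ and only samples are counted.
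\end{definition}

Clearly $\samp\le\comp$. The conditions \eqref{eq:class} imply $\kappa_K(\xi)\le1$, and all problems constructed in this section satisfy \eqref{eq:class}. We construct them for $d=1$. They extend to every $d$ by ignoring the other coordinates.

\subsection{Amplitudes and revealed indices on a binary tree}

\begin{setting}\label{set:tree}
Let $K\ge100$ be an integer, let $\varepsilon\in[e^{-K},10^{-3}]$, and put
\[
L=\ln(1/\varepsilon),\quad w=\lceil\sqrt K/2\rceil,\quad r=\lfloor\sqrt{KL}/5\rfloor,\quad h=w+r,\quad p=w+K .
\]
For $0\le k\le K$ call the integers in $[2^{K-k},2^{K-k+1})$ nodes of height $k$. The root is $\xi=1$, the leaves are the nodes of height $0$, and a node $x$ of positive height has the children $2x$ and $2x+1$. Let $P(x,\cdot)$ be the uniform distribution on $\{2x,2x+1\}$ for $x\in\R$.

Let $\pi_0$ be the permutation of $[p]$ which exchanges the pairs $(1,2),(3,4),\dots$, and let $\pi_1$ exchange the pairs $(2,3),(4,5),\dots$. Unpaired elements are fixed. Define $\alpha_0,\dots,\alpha_K\in\R^p$ and $\sigma\ge0$ by
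\[
\alpha_0=w^{-1/2}\mathbf 1_{[w]},\qquad \alpha_{k+1}(j)=\frac{\alpha_k(\pi_0(j))+\alpha_k(\pi_1(j))}2,\qquad \sigma^2=\sum_{j>h}\alpha_K(j)^2 .
\]
For a set $Q$ of leaves define sets $J_x=J_x(Q)\subseteq[p]$ as follows. For a leaf $x$ let $J_x=[w]$ if $x\in Q$, and $J_x=\emptyset$ otherwise. For all other nodes let
\begin{equation}\label{eq:J}
J_x=\pi_0\big([\,|J_{2x}|\,]\big)\cup\pi_1\big([\,|J_{2x+1}|\,]\big).
\end{equation}
\end{setting}

In both constructions below, $v_k(x)$ has $p$ hidden components whose amplitudes are equal or close to $\alpha_k(1),\dots,\alpha_k(p)$. An algorithm which has inspected the leaves in $Q$ can know only the components with indices in $J_x(Q)$.

\begin{lemma}\label{lem:amp}
In Setting~\ref{set:tree} every $\alpha_k$ is nonnegative and nonincreasing with $\|\alpha_k\|\le1$. Moreover, $\sigma\ge5\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
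The norm bound holds because $\alpha_{k+1}$ is an average of two permutations of $\alpha_k$. The numbers $\pi_0(j)$ and $\pi_1(j)$ are $\max\{j-1,1\}$ and $\min\{j+1,p\}$ in some order. Both expressions are nondecreasing in $j$, so every $\alpha_k$ is nonnegative and nonincreasing.

Let $(S_k)$ be a simple symmetric random walk started at $0$. We claim that
\begin{equation}\label{eq:walk}
\alpha_k(j)=w^{-1/2}\,\P(j-w\le S_k\le j+w-1),\qquad j\in[p].
\end{equation}
This is true for $k=0$. As a function on $\Z$, the right-hand side evolves by averaging over the two neighbours of $j$. It takes equal values at $j=0$ and $j=1$ by symmetry, and for $k<K$ it vanishes at $j=p$ and $j=p+1$. Hence \eqref{eq:walk} follows by induction.

Since $K\ge100$ and $2.4^2\le L\le K$, we have $2w\le1.2\sqrt K\le\frac12\sqrt{KL}$, and so
\[
h+w=r+2w\le0.7\sqrt{KL}<K .
\]
For each of the $w$ indices $j=h+1,\dots,h+w$ the interval $[j-w,j+w-1]$ contains $I=[r+w,r+2w]$. Therefore $\sigma\ge\P(S_K\in I)$.

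We use the bound $\binom Ki\ge(2K)^{-1/2}e^{KH(i/K)}$ for $0<i<K$, where $H$ is the binary entropy with natural logarithms \cite[Chapter~10, Lemma~7]{MS}. Since $\ln2-H(\frac{1+t}2)\le t^2$, it gives $\P(S_K=s)\ge(2K)^{-1/2}e^{-s^2/K}$ for all integers $s$ with $|s|<K$ and the parity of $K$. The interval $I$ contains at least $w/2$ such integers. Consequently,
\[
\sigma\ge\frac w{2\sqrt{2K}}\,e^{-0.49L}\ge\frac{\sqrt\varepsilon}{4\sqrt2}\ge5\varepsilon. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
In Setting~\ref{set:tree} the sets $J_x(Q)$ increase with $Q$. If $|Q|<2^{r/2}$, then $J_1(Q)\subseteq[h]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Monotonicity follows from \eqref{eq:J} by induction. Fix $Q$, let $Q_x$ be the set of leaves of $Q$ in the subtree rooted at $x$, and put $\nu_x=|J_x|$. By \eqref{eq:J} we have $\nu_x\ge\max\{\nu_{2x},\nu_{2x+1}\}$. Hence $\nu_x\ge w\ge2$ if $Q_x\ne\emptyset$, while $\nu_x=0$ if $Q_x=\emptyset$. The involutions $\pi_b$ move each index by at most one place, so
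\begin{equation}\label{eq:sandwich}
[i-1]\subseteq\pi_b([i])\subseteq[i+1],\qquad i\in[p],\ b\in\{0,1\}.
\end{equation}

We prove by induction on the height that
\begin{equation}\label{eq:count}
|Q_x|\ge2^{(\nu_x-w)/2}\qquad\text{whenever } Q_x\ne\emptyset .
\end{equation}
This is clear for leaves. For another node $x$ with $Q_x\ne\emptyset$, let $i\ge i'$ be the values of $\nu$ at its children. Then $i\ge2$. If $i'\le i-2$, then \eqref{eq:sandwich} shows that one of the two sets in \eqref{eq:J} contains the other. In this case $\nu_x=i$, and \eqref{eq:count} is inherited from a child. If $i'\ge i-1$, then both subtrees meet $Q$, and \eqref{eq:sandwich} gives $\nu_x\le i+1$. In this case
\[
|Q_x|\ge2\cdot2^{(i-1-w)/2}=2^{(i+1-w)/2}\ge2^{(\nu_x-w)/2}.
\]
This proves \eqref{eq:count}. If $|Q|<2^{r/2}$, it follows that $\nu_1\le h-1$. The same bound then holds at both children of the root, and \eqref{eq:sandwich} gives $J_1\subseteq[h]$.
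\end{proof}

\subsection{Lower bounds for the number of function evaluations}

\begin{prop}\label{prop:eval}
Assume Setting~\ref{set:tree} and let $m\ge K^7\varepsilon^{-2}$. There is a finite family of problems satisfying \eqref{eq:class}, all with $P_0=\dots=P_{K-1}=P$, with the following property. Every algorithm whose error is at most $\varepsilon$ on all of them has cost greater than $\frac142^{r/2}$ on one of them.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:eval}]
\emph{Step 1: a random problem.} Put $\tau=\varepsilon/K^2$ and $q=\lceil2K/\tau^2\rceil$. Then $pq\le6K^6\varepsilon^{-2}\le m$, so we can choose $p$ disjoint blocks of $q$ coordinates of $\R^m$. For every node $x$ and every $j\in[p]$ let $z_{x,j}\in\R^m$ vanish outside block $j$ and have entries $\pm q^{-1/2}$ in that block. All signs are independent and uniform. For each $x$ the vectors $z_{x,1},\dots,z_{x,p}$ are orthonormal. Hoeffding's inequality gives
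\begin{equation}\label{eq:hoeffding}
\P(\langle a,z_{x,j}\rangle>\tau)\le e^{-q\tau^2/2}\le e^{-K}\qquad\text{whenever }\|a\|\le1 .
\end{equation}

Let $\Pi$ be the metric projection onto the closed unit ball of $\R^m$. For a leaf $y$ put $g(y)=\sum_{j\le w}\alpha_0(j)z_{y,j}$. For a node $y=2x+b$ of height $k<K$, with $b\in\{0,1\}$, let $F_1(y,a)\ge\dots\ge F_p(y,a)$ be the nonincreasing rearrangement of the numbers
\begin{equation}\label{eq:coef}
\big(\langle\Pi a,z_{y,j}\rangle-\tau\big)^+,\qquad j\in[p],
\end{equation}
and put
\[
f_k(y,a)=\sum_{j=1}^pF_j(y,a)\,z_{x,\pi_b(j)} .
\]
At all other states let $g$ and $f_k$ vanish. The map $f_k(y,\cdot)$ is the composition of a projection, the passage to coefficients in an orthonormal system, a coordinatewise $1$-Lipschitz map, sorting, and an isometry. Sorting is $1$-Lipschitz by the rearrangement inequality. Hence \eqref{eq:class} holds.

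\emph{Step 2: the solution.} Define $\alpha'_0=\alpha_0$ and $\alpha'_{k+1}(j)=\frac12\sum_{b=0}^1(\alpha'_k(\pi_b(j))-\tau)^+$. As in Lemma~\ref{lem:amp}, each $\alpha'_k$ is nonnegative and nonincreasing. By induction, $\alpha_k-k\tau\le\alpha'_k\le\alpha_k$ coordinatewise. Thus neither the projection nor the sorting has any effect at the argument $a=\sum_j\alpha'_k(j)z_{y,j}$. It follows by induction that
\begin{equation}\label{eq:solution}
v_k(x)=\sum_{j=1}^p\alpha'_k(j)z_{x,j}\qquad\text{for all nodes $x$ of height $k$.}
\end{equation}

\emph{Step 3: an idealized run.} Suppose that an algorithm has error at most $\varepsilon$ and cost at most $\frac142^{r/2}$ for every choice of the signs. Since $P$ is fixed, we may regard the coin tosses used for its samples as part of the seed.

We also run the algorithm, with the same seed, against an idealized oracle. At each moment let $Q$ be the set of leaves at which $g$ has been evaluated, and call $z_{x,j}$ \emph{revealed} if $j\in J_x(Q)$. The idealized oracle answers truthfully, except that it replaces the numbers \eqref{eq:coef} with $j\notin J_y(Q)$ by $0$. We stop the idealized run with output $0$ if its next call would bring the number of calls to $2^{r/2}$ or more.

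Every idealized answer is determined by the call and by vectors which are revealed after the call. This is clear for $g$. For $f_k(y,a)$ with $y=2x+b$, at most $|J_y|$ of the modified numbers are positive, and they involve only revealed vectors. After sorting they occupy positions in $[\,|J_y|\,]$. The answer therefore involves only vectors $z_{x,j}$ with $j\in\pi_b([\,|J_y|\,])\subseteq J_x$.

Thus the seed and the vectors revealed so far determine the next call, and with it the indices of the vectors to be revealed next. By induction on the number of calls, conditionally on the seed and the revealed vectors, the unrevealed vectors are independent and have their original laws.

Let $\hat v$ be the output of the idealized run. Call the run \emph{bad} if $\langle\Pi a,z_{y,j}\rangle>\tau$ for some call $f_k(y,a)$ at a node $y$ of height $k$ and some $z_{y,j}$ unrevealed at that moment, or if $\langle\Pi\hat v,z_{1,j}\rangle>\tau$ for some $z_{1,j}$ unrevealed at the end. By \eqref{eq:hoeffding}, $r\le K/5$, and $p\le2K$, this has probability at most
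\[
(2^{r/2}+1)\,p\,e^{-K}\le4K\,2^{K/10}e^{-K}\le\tfrac14 .
\]

\emph{Step 4: the error.} If the idealized run is not bad, all its answers are the true ones. By Markov's inequality, the true run makes fewer than $2^{r/2}$ calls with probability at least $\frac34$. So with probability at least $\frac12$ the two runs coincide and are not bad. On this event, Lemma~\ref{lem:count} shows that $\langle\Pi\hat v,z_{1,j}\rangle\le\tau$ for all $j>h$. Let $z$ be the unit vector $\sigma^{-1}\sum_{j>h}\alpha_K(j)z_{1,j}$. Using $\|v_K(1)\|\le1$, \eqref{eq:solution}, and the Cauchy--Schwarz inequality, we get
\begin{align*}
\|v_K(1)-\hat v\|&\ge\langle v_K(1)-\Pi\hat v,z\rangle\ge\frac1\sigma\sum_{j>h}\alpha_K(j)\big(\alpha_K(j)-(K+1)\tau\big)\\
&\ge\sigma-(K+1)\tau\sqrt p\ge4\varepsilon .
\end{align*}
The last step uses Lemma~\ref{lem:amp} and $(K+1)\sqrt p\le K^2$. The mean square error, averaged over the signs, is therefore at least $8\varepsilon^2$. This is a contradiction.
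\end{proof}

\subsection{Lower bounds for the number of samples}

If the nonlinearities are known, directions can no longer be hidden in them. We replace the random directions by basis vectors indexed by hidden symbols, and we replace sorting by the decoding map of a secret sharing scheme. We use Kirszbraun's theorem \cite{Kir}: every $1$-Lipschitz map from a subset of $\R^m$ to $\R^m$ has a $1$-Lipschitz extension to $\R^m$.

\begin{prop}\label{prop:samples}
Assume Setting~\ref{set:tree}. There is $m_K\in\N$, depending only on $K$, such that for every $m\ge m_K$ there is a finite family of problems satisfying \eqref{eq:class}, all with the same $(f_k)$ and $g$, with the following property. Every algorithm whose error is at most $\varepsilon$ on all of them draws more than $\frac142^{r/2}$ samples in expectation on one of them.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:samples}]
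\emph{Step 1: the nonlinearities.} Let $\F$ be the field of integers modulo the least prime greater than $p$. Define $\F$-vector spaces by $A_K=\F$ and $A_k=(A_{k+1})^p$, and let $A$ be their disjoint union. Put $m_K=p|A|$, and choose orthonormal vectors $e_{j,t}\in\R^m$, $j\in[p]$, $t\in A$. For $s\in(A_k)^p$ put
\[
\Psi_k(s)=\sum_{j=1}^p\alpha_k(j)\,e_{j,s_j}.
\]

Let $k<K$. Call $s\in(A_k)^p$ a \emph{codeword} if there are polynomials $\varphi_1,\dots,\varphi_p$ with coefficients in $A_{k+1}$ and $\deg\varphi_j\le j-1$ such that
\begin{equation}\label{eq:code}
s_i=(\varphi_1(i),\dots,\varphi_p(i)),\qquad i\in[p].
\end{equation}
The polynomials are determined by $s$, and we put $D_j(s)=\varphi_j(0)$. For $b\in\{0,1\}$ let
\[
\Phi_{k,b}(s)=\sum_{j=1}^p\alpha_k(j)\,e_{\pi_b(j),D_j(s)} .
\]
Suppose that two codewords $s,s'$ agree in exactly $i$ positions. For $j\le i$ their $j$-th polynomials agree at more points than their degree, so $D_j(s)=D_j(s')$. Since $\alpha_k$ is nonnegative and nonincreasing,
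\[
\|\Phi_{k,b}(s)-\Phi_{k,b}(s')\|^2\le2\sum_{j>i}\alpha_k(j)^2\le2\sum_{j\colon s_j\ne s'_j}\alpha_k(j)^2=\|\Psi_k(s)-\Psi_k(s')\|^2 .
\]
Moreover, $\|\Phi_{k,b}(s)\|=\|\Psi_k(s)\|$. Hence the assignments $0\mapsto0$ and $\Psi_k(s)\mapsto\Phi_{k,b}(s)$, for codewords $s$, give a well-defined $1$-Lipschitz map. Let $G_{k,b}\colon\R^m\to\R^m$ be a $1$-Lipschitz extension.

For a node $y=2x+b$ of height $k\in[K-1]$ put $f_k(y,\cdot)=G_{k,b}$. Fix an injection $\iota\colon\{0,1\}\times(A_0)^w\to\R$, and put
\[
f_0(\iota(b,t),\cdot)=G_{0,b},\qquad g(\iota(b,t))=\sum_{j=1}^w\alpha_0(j)\,e_{j,t_j}.
\]
At all other states let $g$ and $f_k$ vanish. These functions are deterministic and satisfy \eqref{eq:class}.

\emph{Step 2: a random kernel.} We assign to every node $x$ of height $k$ a label $s_x\in(A_k)^p$, starting at the root. Let $\chi$ be uniform on $\{0,1\}\subseteq\F$. Put $s_{1,j}=0$ for $j\le h$ and $s_{1,j}=\chi$ for $j>h$. Given $s_x$, treat the two children $y=2x+b$ independently as follows. For each $j\in[p]$ choose a polynomial $\varphi_j$ of degree at most $j-1$ with constant term $s_{x,\pi_b(j)}$, all other coefficients being independent and uniform in $A_k$. Let $s_y$ be the codeword \eqref{eq:code}. Then $D_j(s_y)=s_{x,\pi_b(j)}$.

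Let $P_1=\dots=P_{K-1}=P$. For a node $x$ of height $1$ let $P_0(x,\cdot)$ be uniform on the two points $\iota(b,(s_{2x+b,j})_{j\in[w]})$, $b\in\{0,1\}$. At all other states let $P_0=P$. For a node $x$ of height $k+1$ we have
\[
\frac12\sum_{b=0}^1G_{k,b}\big(\Psi_k(s_{2x+b})\big)=\frac12\sum_{b=0}^1\sum_{j=1}^p\alpha_k(\pi_b(j))\,e_{j,s_{x,j}}=\Psi_{k+1}(s_x).
\]
Since $\alpha_0$ is supported on $[w]$, induction gives $v_k(x)=\Psi_k(s_x)$ for all nodes of height $k\ge1$. In particular, $v_K(1)$ depends only on $\chi$, and its two possible values have distance $\sqrt2\sigma$.

\emph{Step 3: few leaves carry no information.} Fix a set $Q$ of leaves. For a node $x$ let $O_x$ be the family of all $s_{y,j}$ with $j\in[w]$ and with $y\in Q$ in the subtree rooted at $x$. We claim that the law of $O_x$ given $s_x$ depends only on $(s_{x,j})_{j\in J_x(Q)}$.

This is clear for leaves. Suppose that it holds for a child $y=2x+b$. Then the law of $O_y$ given $s_x$ is determined by the conditional laws of the independent vectors $(\varphi_j(i))_{i\in J_y}$, $j\in[p]$. If $j>|J_y|$, the matrix $(i^l)_{i\in J_y,\,l\in[j-1]}$ has full row rank over $\F$, because the points $i$ are distinct and nonzero. The $j$-th vector is then uniformly distributed, whatever the constant term of $\varphi_j$ is. So the law of $O_y$ given $s_x$ depends only on the symbols $s_{x,\pi_b(j)}$ with $j\le|J_y|$. Since $O_{2x}$ and $O_{2x+1}$ are independent given $s_x$, the claim follows from \eqref{eq:J}.

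By Lemma~\ref{lem:count}, $O_1$ is therefore independent of $\chi$ whenever $|Q|<2^{r/2}$.

\emph{Step 4: the error.} A sample from any of the kernels can be produced by a coin toss and by reading $(s_{y,j})_{j\in[w]}$ at no more than one leaf $y$. Include the coin tosses in the seed. For a fixed seed, a possible transcript occurs if and only if the leaves read in it carry the recorded values. By Step~3, every transcript with fewer than $2^{r/2}$ samples has the same probability under $\chi=0$ and under $\chi=1$.

Let $E$ be the event that the algorithm stops after fewer than $2^{r/2}$ samples. We have shown that on $E$, conditionally on the seed and the transcript, $\chi$ is still uniform. The conditional mean square error is then at least $\frac14(\sqrt2\sigma)^2$. If the expected number of samples were at most $\frac142^{r/2}$ for all labels, we would have $\P(E)\ge\frac34$. The averaged mean square error would be at least $\frac38\sigma^2$, which exceeds $\varepsilon^2$ by Lemma~\ref{lem:amp}.
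\end{proof}

\section{Complexity analysis for iterated nested expectations}\label{sec:complexity}

In Subsection~\ref{sub:main} we bound the cost of FML approximations (Lemma~\ref{lem:cost}) and combine this with Sections~\ref{sec:error} and~\ref{sec:lower} to obtain Theorem~\ref{thm:main}. In Subsection~\ref{sub:fixed} we apply the result to stochastic fixed point equations.

\subsection{Matching upper and lower complexity bounds}\label{sub:main}

By an \emph{operation} we mean an oracle call, an addition or scalar multiplication in $\R^m$, an arithmetic operation or comparison in $\R$, or the drawing of a standard exponential random variable. A Poisson variable $N$ can be generated from $N+1$ exponential variables.

\begin{lemma}\label{lem:cost}
There is an absolute constant $c$ such that, in Setting~\ref{set:scheme}, for all $n\in\N$ and $\delta\in(0,1)$ the expected number of operations needed to compute $U_{\gamma,n}$ is at most
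\[
c\,n^2(K+1)\big(1+288\gamma\delta^{-6}\big)^K\rho^{-n}(1-\delta)^{-n}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $C_{k,n}$ be the expected number of calls of $\mathsf V$ during the execution of $\mathsf V(k,n,x)$, including this call itself. It does not depend on $x$. We have $C_{0,n}=1$ and
\[
C_{k,n}=1+C_{k-1,n}+\sum_{1\le\ell<j\le n}\mu_\ell\,C_{k-1,j-\ell}.
\]
Put $R=\rho^{-1}(1-\delta)^{-1}$. Then $\sum_{j\le n}R^j\le\delta^{-1}R^n$. Since $(\ell+1)^4\le24\binom{\ell+4}4$, we also have
\[
\sum_{\ell\ge1}\mu_\ell R^{-\ell}\le288\gamma\sum_{\ell\ge0}\binom{\ell+4}4(1-\delta)^\ell=288\gamma\delta^{-5}.
\]
Induction on $k$ now gives $C_{k,n}\le(k+1)(1+288\gamma\delta^{-6})^kR^n$ for all $n$.

Every call of $\mathsf Y$ makes exactly one call of $\mathsf V$. We charge to the latter the work done in that call of $\mathsf Y$, the insertion of its result into \eqref{eq:scheme}, and one exponential variable. Each call of $\mathsf V$ then carries $O(n^2)$ operations, and the lemma follows.
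\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $d,m,K\in\N$ and $\varepsilon\in(0,1/e]$, where $L=\ln(1/\varepsilon)$.
\begin{enumerate}[(i)]
\item Assume Setting~\ref{set:scheme} with $\gamma=\frac12\min\{1,\sqrt{L/K}\}$, and let $n$ be the least integer with $\rho^ne^{2\gamma^2K}\le\varepsilon^2$. Then
\[
\big(\E\|U_{\gamma,n}-v_K(\xi)\|^2\big)^{1/2}\le\varepsilon\,\kappa_K(\xi),
\]
and $U_{\gamma,n}$ can be computed with at most $\varepsilon^{-2}e^{C\sqrt{KL}}$ operations in expectation.
\item If $K\ge100$, $\varepsilon\in[e^{-K},10^{-3}]$, and $m\ge K^7\varepsilon^{-2}$, then
\[
\tfrac16e^{\sqrt{KL}/15}\le\comp(d,m,K,\varepsilon)\le e^{C\sqrt{KL}} .
\]
\item If $K\ge100$, $\varepsilon\in[e^{-K},10^{-3}]$, and $m\ge m_K$, with $m_K$ as in Proposition~\ref{prop:samples}, then
\[
\tfrac16e^{\sqrt{KL}/15}\le\samp(d,m,K,\varepsilon)\le e^{C\sqrt{KL}} .
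\]
\end{enumerate}
Items (ii) and (iii) remain true if only problems satisfying \eqref{eq:class} are admitted.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The error bound in (i) is Proposition~\ref{prop:error}. For the cost, put $S=\sqrt{KL}\ge1$ and apply Lemma~\ref{lem:cost} with $\delta=\frac12\min\{1,\sqrt{K/L}\}$. Note that $\delta/\gamma=\sqrt{K/L}$ and $2\gamma^2K=\frac12\min\{K,L\}$. The minimality of $n$ and the inequality $\rho\le e^{-\gamma}$ give
\[
\rho^{-n}\le2\varepsilon^{-2}e^{S/2},\qquad n\le1+\frac{5L}{2\gamma}\le\frac{3L}\gamma .
\]
Hence $(1-\delta)^{-n}\le e^{2\delta n}\le e^{6S}$. Also $n\le6\max\{L,S\}\le6S^2$ and $K+1\le2S^2$. If $L\le K$, then $\delta=\frac12$ and $\gamma K=S/2$, so
\[
K\ln(1+288\gamma\delta^{-6})\le9216\,S .
\]
If $L>K$, then
\[
K\ln(1+288\gamma\delta^{-6})=K\ln\big(1+9216(L/K)^3\big)\le K\big(10+6\ln\sqrt{L/K}\big)\le16\,S .
\]
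Inserting these estimates into Lemma~\ref{lem:cost} proves (i).

In (ii) and (iii) we have $L\le K$, and hence $\varepsilon^{-2}\le e^{2S}$. The upper bounds thus follow from (i) and $\samp\le\comp$ after enlarging $C$. The lower bounds follow from Propositions~\ref{prop:eval} and~\ref{prop:samples}, because
\[
\tfrac142^{r/2}\ge\tfrac1{4\sqrt2}\,2^{S/10}\ge\tfrac16e^{S/15}.
\]
The problems in both propositions satisfy \eqref{eq:class}. This proves the last assertion, and with it Theorem~\ref{thm:intro}.
\end{proof}

\subsection{Stochastic fixed point equations with contractive nonlinearities}\label{sub:fixed}

Let $\beta\in(0,1)$, let $P$ be a Markov kernel on $\R^d$, and let $f\colon\R^d\times\R^m\to\R^m$ be measurable with $\|f(x,0)\|\le1$ and $\|f(x,a)-f(x,a')\|\le\beta\|a-a'\|$. By Banach's fixed point theorem,
\begin{equation}\label{eq:fixed}
v(x)=\int f(y,v(y))\,P(x,dy)
\end{equation}
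has a unique bounded measurable solution, and $\|v\|\le(1-\beta)^{-1}$. For related Bellman equations, multilevel methods with cost polynomial in $1/\varepsilon$ were obtained in \cite{BJKK}, with an exponent that depends on the contraction constant. A method which truncates \eqref{eq:fixed} and pays a constant factor per nesting has an exponent of order $(1-\beta)^{-1}$. The optimal exponent for \eqref{eq:fixed} is of the order of the square root of this.

\begin{cor}\label{cor:fixed}
Let $\beta\in[\frac34,1)$. Let $\comp_\beta(\varepsilon)$ be the supremum over $d,m\in\N$ of the least worst-case expected number of samples from $P$ and evaluations of $f$ needed to approximate the solution of \eqref{eq:fixed} at a given point with root mean square error at most $\varepsilon$. Then, with $C$ as in Theorem~\ref{thm:main},
\[
\frac1{43\sqrt{1-\beta}}\le\liminf_{\varepsilon\to0}\frac{\ln\comp_\beta(\varepsilon)}{\ln(1/\varepsilon)}\le\limsup_{\varepsilon\to0}\frac{\ln\comp_\beta(\varepsilon)}{\ln(1/\varepsilon)}\le2+\frac C{\sqrt{1-\beta}} .
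\]
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Put $L=\ln(1/\varepsilon)$. For the upper bound take $g=0$, $f_k=f$, $P_k=P$, and
\[
K=\Big\lceil\frac1{1-\beta}\ln\frac2{\varepsilon(1-\beta)}\Big\rceil .
\]
Then $\|v_K-v\|\le\beta^K(1-\beta)^{-1}\le\varepsilon/2$ and $\kappa_K\le K$. Apply item (i) of Theorem~\ref{thm:main} with the accuracy $\varepsilon/(2K)$. As $\varepsilon\to0$ we have $K\sim L/(1-\beta)$ and $\ln(2K/\varepsilon)\sim L$. This gives the upper bound.

For the lower bound let $K=\lfloor L/(4(1-\beta))\rfloor$. Since $\beta\ge e^{-2(1-\beta)}$, we have $\beta^K\ge\sqrt\varepsilon$. For small $\varepsilon$ we also have $K\ge100$ and $\sqrt\varepsilon\in[e^{-K},10^{-3}]$. Take a problem from the family in Proposition~\ref{prop:eval} for the accuracy $\sqrt\varepsilon$, keep its kernel $P$, and define
\[
f(y,a)=\begin{cases}f_0(y,g(y))&\text{if $y$ is a leaf,}\\ \beta^kf_k(y,\beta^{1-k}a)&\text{if $y$ is a node of height $k\in[K-1]$,}\\0&\text{otherwise.}\end{cases}
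\]
Then $f$ is $\beta$-Lipschitz in $a$ and $\|f(y,0)\|\le1$. By induction, $v(x)=\beta^{k-1}v_k(x)$ at all nodes of height $k\ge1$. An approximation of $v(1)$ with error $\varepsilon$ thus yields an approximation of $v_K(1)$ with error at most $\sqrt\varepsilon$. Each evaluation of $f$ requires at most two oracle calls for the original problem. Therefore
\[
\comp_\beta(\varepsilon)\ge\tfrac1{12}\exp\big(\tfrac1{15}\sqrt{KL/2}\big).
\]
Since $\sqrt{KL/2}\sim L/\sqrt{8(1-\beta)}$ and $15\sqrt8<43$, the lower bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJKK}
{\sc Beck, C., Jentzen, A., Kleinberg, K., and Kruse, T.}
Nonlinear Monte Carlo methods with polynomial runtime for Bellman equations of discrete time high-dimensional stochastic optimal control problems.
{\em arXiv:2303.03390} (2023).

\bibitem{BJK}
{\sc Beck, C., Jentzen, A., and Kruse, T.}
Nonlinear Monte Carlo methods with polynomial runtime for high-dimensional iterated nested expectations.
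{\em arXiv preprint} (September 2020).

\bibitem{BL}
{\sc Benaloh, J., and Leichter, J.}
Generalized secret sharing and monotone functions.
In {\em Advances in Cryptology, CRYPTO '88}. Springer, 1990, pp.~27--35.

\bibitem{BT}
{\sc Bouchard, B., and Touzi, N.}
Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations.
{\em Stochastic Process. Appl. 111} (2004), 175--206.

\bibitem{BG}
{\sc Broadie, M., and Glasserman, P.}
Pricing American-style securities using simulation.
{\em J. Econom. Dynam. Control 21} (1997), 1323--1352.

\bibitem{CDHS}
{\sc Carmon, Y., Duchi, J.~C., Hinder, O., and Sidford, A.}
Lower bounds for finding stationary points I.
{\em Math. Program. 184} (2020), 71--120.

\bibitem{CG}
{\sc Chen, Y., and Goldberg, D.~A.}
Polynomial-time algorithm for optimal stopping with fixed accuracy.
{\em Stochastic Systems} (2026), doi:10.1287/stsy.2024.0075.

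\bibitem{Dav}
{\sc Davies, E.~B.}
Explicit constants for Gaussian upper bounds on heat kernels.
{\em Amer. J. Math. 109} (1987), 319--333.

\bibitem{EHJK}
{\sc E, W., Hutzenthaler, M., Jentzen, A., and Kruse, T.}
Multilevel Picard iterations for solving smooth semilinear parabolic heat equations.
{\em arXiv:1607.03295} (2016).

\bibitem{Gil}
{\sc Giles, M.~B.}
Multilevel Monte Carlo path simulation.
{\em Oper. Res. 56} (2008), 607--617.

\bibitem{GJ}
{\sc Gordy, M.~B., and Juneja, S.}
Nested simulation in portfolio risk measurement.
{\em Management Science 56} (2010), 1833--1848.

\bibitem{Hei}
{\sc Heinrich, S.}
Multilevel Monte Carlo methods.
In {\em Large-Scale Scientific Computing}. Springer, 2001, pp.~58--67.

\bibitem{HJKNW}
{\sc Hutzenthaler, M., Jentzen, A., Kruse, T., Nguyen, T.~A., and von Wurstemberger, P.}
Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations.
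{\em Proc. Roy. Soc. A 476} (2020), 20190630.

\bibitem{Kir}
{\sc Kirszbraun, M.~D.}
\"Uber die zusammenziehende und Lipschitzsche Transformationen.
{\em Fund. Math. 22} (1934), 77--108.

\bibitem{MS}
{\sc MacWilliams, F.~J., and Sloane, N.~J.~A.}
{\em The Theory of Error-Correcting Codes}.
North-Holland, 1977.

\bibitem{NY}
{\sc Nemirovsky, A.~S., and Yudin, D.~B.}
{\em Problem Complexity and Method Efficiency in Optimization}.
Wiley, 1983.

\bibitem{Rain}
{\sc Rainforth, T., Cornish, R., Yang, H., Warrington, A., and Wood, F.}
On nesting Monte Carlo estimators.
In {\em International Conference on Machine Learning} (2018).

\bibitem{RG}
{\sc Rhee, C.-H., and Glynn, P.~W.}
Unbiased estimation with square root convergence for SDE models.
{\em Oper. Res. 63} (2015), 1026--1043.

\bibitem{SHK}
{\sc \c{S}en, B., Hu, Y., and Kuhn, D.}
Multistage conditional compositional optimization.
{\em arXiv:2604.14075} (2026).

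\bibitem{Sha}
{\sc Shamir, A.}
How to share a secret.
{\em Comm. ACM 22} (1979), 612--613.

\bibitem{SWB}
{\sc Sun, Y., Wang, G., and Blanchet, J.}
Optimal quantum speedups for repeatedly nested expectation estimation.
{\em arXiv:2602.08120} (2026).

\bibitem{SW}
{\sc Syed, Y., and Wang, G.}
Optimal randomized multilevel Monte Carlo for repeatedly nested expectations.
In {\em International Conference on Machine Learning} (2023), arXiv:2301.04095.

\bibitem{WS}
{\sc Woodworth, B., and Srebro, N.}
Tight complexity bounds for optimizing composite objectives.
In {\em Advances in Neural Information Processing Systems 29} (2016).

\end{thebibliography}

\end{document}
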